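\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A Gale--Ryser Theorem for $\boldsymbol\rho$-latin Arrays,\\ with Applications to Wide Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha,\beta,\rho$ be partitions of $m$. We ask for a partial latin square with $\alpha_i$ filled cells in row $i$, $\beta_j$ filled cells in column $j$, and $\rho_k$ occurrences of symbol $k$. We prove that one family of counting inequalities is necessary and sufficient for the fractional version of this problem. It is also sufficient for the problem itself when $m$ is large and the three partitions have long runs and large gaps. When the filled cells form a Young diagram, it is always sufficient up to an additive error $O(\log m)$ in each row. It follows that the Wide Partition Conjecture and the Latin Tableau Conjecture (Chow, Fan, Goemans and Vondr\'ak, 2003) hold fractionally, hold for all sufficiently large dilations of any shape, and hold for every shape up to a logarithmic error. The conjectures are not proved in full.

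\medskip\noindent
\textbf{Keywords.} Latin square, Latin tableau, wide partition, Gale--Ryser Theorem, total positivity, detachment.

\noindent
\textbf{Mathematics Subject Classifications.} 05B15, 05A17, 05C15, 90C08.
\end{abstract}

\section{Introduction}

In what follows, $m$ is a positive integer and $[n]:=\{1,\dots,n\}$. A \emph{partition} $\alpha$ of $m$ is a non-increasing sequence of non-negative integers with sum $m$, and $\alpha[a]:=\alpha_1+\dots+\alpha_a$. Its \emph{diagram} is the set of cells $(i,j)$ with $1\le j\le\alpha_i$, and its \emph{conjugate} $\alpha'$ lists the column lengths of the diagram. A \emph{partial latin square} is a finite set of \emph{entries} (row, column, symbol), any two of which agree in at most one coordinate. It has \emph{type} $(\alpha,\beta,\rho)$ if, for all $i,j,k$, it has $\alpha_i$ entries in row $i$, $\beta_j$ entries in column $j$, and $\rho_k$ entries with symbol $k$.

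This paper concerns the following question.

\begin{question}\label{prob:main}
Find necessary and sufficient conditions for three partitions $\alpha,\beta,\rho$ of $m$ to be the type of a partial latin square.
\end{question}

If $\alpha$ and $\beta$ both consist of $n$ parts equal to $n$, the array is a \emph{$\rho$-latin square} of order $n$. Embeddings into such squares were characterized by Goldwasser et al.\ \cite{GHHO} and Bahmanian \cite{B}, and in the symmetric case by Bahmanian and Hilton \cite{BH}. In these results all rows and columns of the final array are full. If instead their sizes are arbitrary but every symbol occurs just once, the answer is classical.

\begin{theorem}[Gale \cite{Gale}, Ryser \cite{Ryser}]
Let $\alpha,\beta$ be partitions of $m$. There is a $(0,1)$-matrix with row sums $\alpha$ and column sums $\beta$ if and only if $\alpha[a]+\beta[b]\le m+ab$ for all $a,b\ge0$.
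\end{theorem}

Little is known when all three partitions vary. In the case $(\alpha,\beta)=(\lambda,\lambda')$ the filled cells must form the diagram of $\lambda$, and the array is called a \emph{latin tableau} of shape $\lambda$ and content $\rho$. This case is the subject of two conjectures that grew out of Rota's basis conjecture.

A partition $\lambda$ is \emph{latin} if its diagram can be filled so that row $i$ contains $1,\dots,\lambda_i$ and no column has a repeated symbol. It is \emph{wide} if every partition $\nu$ formed by some of the parts of $\lambda$ satisfies $\nu[c]\ge\nu'[c]$ for all $c$. Every latin partition is wide \cite{CFGV}. The converse was proposed by Chow and Taylor.

\begin{conjecture}[Wide Partition Conjecture for free matroids \cite{CFGV}]\label{conj:wide}
Every wide partition is latin.
\end{conjecture}

Let $s_c(\lambda)$ be the largest size of a subset of the diagram with at most $c$ cells in each row and in each column.

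\begin{conjecture}[Latin Tableau Conjecture \cite{CFGV,CT}]\label{conj:tab}
Let $\lambda,\rho$ be partitions of $m$. There is a latin tableau of shape $\lambda$ and content $\rho$ if and only if $\rho[c]\le s_c(\lambda)$ for all $c$.
\end{conjecture}

Chow, Fan, Goemans and Vondr\'ak \cite{CFGV} proved Conjecture \ref{conj:wide} for diagrams with two distinct row lengths. Allsop, Kotlar and Wanless \cite{AKW} extended this to three, by means of Hilton's outline rectangles \cite{Hilton}. Aharoni, Berger, Guo and Kotlar \cite{ABGK} proved a dual covering version. Chow and Tiefenbruck \cite{CT} showed that Conjecture \ref{conj:tab} correctly describes the first four parts of $\rho$. To our knowledge, neither conjecture was known to hold fractionally or asymptotically.

A \emph{fractional array} of type $(\alpha,\beta,\rho)$ is a function $x(i,j,k)\ge0$ whose sum over any one coordinate, with the other two fixed, is at most $1$, and which satisfies
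\[
\sum_{j,k}x(i,j,k)=\alpha_i,\qquad \sum_{i,k}x(i,j,k)=\beta_j,\qquad \sum_{i,j}x(i,j,k)=\rho_k .
\]
Partial latin squares are the integral fractional arrays. Suppose that $x$ exists, and mark the first $a$ rows, $b$ columns and $c$ symbols. A triple with $t$ marked coordinates contains $\binom t2$ marked pairs, and $t\le1+\binom t2$. Multiply this inequality by $x(i,j,k)$ and add over all triples. Each of the $ab+bc+ca$ marked pairs carries weight at most $1$, so
\begin{equation}\label{eq:adm}
\alpha[a]+\beta[b]+\rho[c]\le m+ab+bc+ca\qquad\forall a,b,c\ge0 .
\end{equation}
We call $(\alpha,\beta,\rho)$ \emph{admissible} if \eqref{eq:adm} holds. Our main result is that there is no other fractional obstruction.

\begin{theorem}\label{thm:frac}
Let $\alpha,\beta,\rho$ be partitions of $m$. A fractional array of type $(\alpha,\beta,\rho)$ exists if and only if $(\alpha,\beta,\rho)$ is admissible.
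\end{theorem}

We obtain two integral forms of this theorem. Call a partition of $m$ \emph{$\eps$-coarse} if each positive part is repeated at least $\eps\sqrt m$ times, and any two distinct parts (including $0$) differ by at least $\eps\sqrt m$. For such partitions we solve Problem \ref{prob:main} exactly, including the cases of equality in \eqref{eq:adm}.

\begin{theorem}\label{thm:exact}
For every $\eps>0$ there is an $m_0$ with the following property. If $m\ge m_0$ and $\alpha,\beta,\rho$ are $\eps$-coarse partitions of $m$, then a partial latin square of type $(\alpha,\beta,\rho)$ exists if and only if $(\alpha,\beta,\rho)$ is admissible.
\end{theorem}

The second form applies to every Young diagram.

\begin{theorem}\label{thm:log}
Let $\lambda,\rho$ be partitions of $m$ such that $(\lambda,\lambda',\rho)$ is admissible, and let $\kappa:=\lfloor16\log_2m\rfloor+8$. There is a partial latin square in which each symbol $k$ occurs exactly $\rho_k$ times, and each row $i$ has exactly $\lambda_i$ entries, all in the first $\lambda_i+\kappa$ columns.
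\end{theorem}

\begin{remark}
By Lemma \ref{lem:young}, the hypothesis of each conjecture implies admissibility. Theorem \ref{thm:log} with $\kappa=0$ would therefore prove both of them. We have not been able to remove the error term, and both conjectures remain open in general.
\end{remark}

To prove Theorem \ref{thm:frac} we look for a three-way table with prescribed two-way margins, using iterative proportional fitting \cite{DS,Csiszar}. The key observation is that, for our margins, every step of the iteration preserves the signs of certain $2\times2$ minors. This follows from the composition formula of total positivity \cite{Karlin}, and it lets us control the iteration with \eqref{eq:adm} alone. The same signs determine the shape of the support of the limit. With detachment, this gives Theorem \ref{thm:exact}. For Theorem \ref{thm:log} we use iterated rounding in the manner of \cite{BF,KK,Bohus}, followed by Galvin's kernel method \cite{Galvin}.

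Section \ref{sec:pre} collects the tools. The three theorems are proved in Sections \ref{sec:frac}--\ref{sec:log}, and Section \ref{sec:cor} contains corollaries and open problems.

\section{Prerequisites}\label{sec:pre}

We use two known results on coloring edges.

\begin{lemma}[de Werra \cite{deWerra}]\label{lem:dewerra}
For every $t\ge1$, the edges of a bipartite multigraph can be colored with $t$ colors so that the numbers of edges of any two colors differ by at most one, both in total and at each vertex.
\end{lemma}

\begin{lemma}[Galvin \cite{Galvin}]\label{lem:galvin}
Let $G$ be a bipartite graph with a linear order on the edges at each vertex. For an edge $e=uv$, let $d(e)$ be the number of edges preceding $e$ at $u$ plus the number preceding $e$ at $v$. If each edge $e$ has a list of more than $d(e)$ colors, then $G$ has a proper edge-coloring from these lists.
\end{lemma}

The following detachment lemma is a variant of Hilton's theorem \cite{Hilton}; see also \cite{AKW}.

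\begin{lemma}\label{lem:detach}
Let $\alpha$ consist of $u_i$ copies of $\hat\alpha_i$ for $i\in[p]$, let $\beta$ consist of $v_j$ copies of $\hat\beta_j$ for $j\in[q]$, and let $\rho$ consist of $w_k$ copies of $\hat\rho_k$ for $k\in[r]$. Suppose that there are non-negative integers $T(i,j,k)$ such that, with all indices and sums ranging over $[p]$, $[q]$ and $[r]$,
\begin{equation}\label{eq:outline}
\begin{aligned}
\sum_kT(i,j,k)&\le u_iv_j, &\sum_iT(i,j,k)&\le v_jw_k, &\sum_jT(i,j,k)&\le w_ku_i,\\
\sum_{j,k}T(i,j,k)&=u_i\hat\alpha_i, &\sum_{i,k}T(i,j,k)&=v_j\hat\beta_j, &\sum_{i,j}T(i,j,k)&=w_k\hat\rho_k .
\end{aligned}
\end{equation}
Then there is a partial latin square of type $(\alpha,\beta,\rho)$.
\end{lemma}

\begin{proof}
Take $T(i,j,k)$ objects in row class $i$, column class $j$ and symbol class $k$. We apply Lemma \ref{lem:dewerra} three times.

The objects of row class $i$ are the edges of a multigraph between column classes and symbol classes. Color them with $u_i$ colors, to be the rows of this class. Each of these rows has $\hat\alpha_i$ objects, at most $v_j$ in column class $j$ and at most $w_k$ in symbol class $k$.

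Next, the objects of column class $j$ are edges between rows and symbol classes. Color them with $v_j$ columns. Each of these columns has $\hat\beta_j$ objects, at most one in each row and at most $w_k$ in symbol class $k$.

Finally, the objects of symbol class $k$ are edges between rows and columns, and all degrees are at most $w_k$. Color them with $w_k$ symbols. This coloring is proper and uses each symbol $\hat\rho_k$ times.
\end{proof}

\begin{lemma}\label{lem:young}
Let $\lambda,\rho$ be partitions of $m$.
\begin{enumerate}
\item[\textup{(i)}] If $x$ is a fractional array of type $(\lambda,\lambda',\rho)$, then $\sum_kx(i,j,k)$ equals $1$ for $j\le\lambda_i$ and $0$ otherwise.
\item[\textup{(ii)}] $\lambda$ is latin if and only if there is a partial latin square of type $(\lambda,\lambda',\lambda')$.
\item[\textup{(iii)}] If $\rho[c]\le s_c(\lambda)$ for all $c$, then $(\lambda,\lambda',\rho)$ is admissible.
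\item[\textup{(iv)}] If $\lambda$ is wide, then $(\lambda,\lambda',\lambda')$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Row $i$ puts weight at most $\min\{\lambda_i,b\}$ in the first $b$ columns. These bounds add up to $\lambda'[b]$, so all of them are attained. This proves (i). Applying the same argument to symbols in place of columns gives (ii).

Let $e$ be the number of cells $(i,j)$ of the diagram with $i>a$ and $j>b$. Then $\lambda[a]+\lambda'[b]\le m-e+ab$, so it is enough to show that $\rho[c]\le c(a+b)+e$. In (iii) this holds because $s_c(\lambda)\le c(a+b)+e$. In (iv), put $\nu=(\lambda_{a+1},\lambda_{a+2},\dots)$. Then
\[
\lambda'[c]\le ac+\nu'[c]\le ac+\nu[c]\le ac+bc+e.\qedhere
\]
\end{proof}

A \emph{box} is a triple $(i,j,k)$ of integers with $0\le i\le p$, $0\le j\le q$ and $0\le k\le r$. It is \emph{inner} if $i<p$, $j<q$ and $k<r$. Boxes are ordered coordinatewise, and $\one:=(1,1,1)$. We write
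\[
\Lo(y):=\{\sigma\mid\sigma\le y\},\qquad \Up(y):=\{\sigma\mid\sigma\ge y+\one\}.
\]
A \emph{table} is a real function $T$ on the boxes, and $T(S)$ is its sum over a set $S$ of boxes. Its \emph{margins} are the matrices
\[
P(i,j)=\sum_kT(i,j,k),\qquad Q(j,k)=\sum_iT(i,j,k),\qquad R(k,i)=\sum_jT(i,j,k).
\]
Notation such as $P({\le}a,{>}b)$ means the sum of the indicated entries. Three matrices $P,Q,R$ are \emph{consistent} if any two of them have the same sums for their common index. In that case we put $z_k:=\sum_jQ(j,k)=\sum_iR(k,i)$, and for an inner box $y=(a,b,c)$ we define
\[
D(y):=P({\le}a,{\le}b)-Q({\le}b,{>}c)-R({>}c,{\le}a)+\sum_{k>c}z_k .
\]
Comparing the coefficients of each box shows that every table with margins $P,Q,R$ satisfies
\begin{equation}\label{eq:D}
T(\Lo(y))+T(\Up(y))=D(y).
\end{equation}
So $D\ge0$ is necessary for a non-negative table to exist. This condition is well known in the study of joint distributions (see \cite[Chapter 3]{Joe}), and in general it is not sufficient.

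A positive matrix $X$ is \emph{reverse regular} if
\[
X(i,j)X(i',j')\le X(i,j')X(i',j)\qquad\forall i<i',\ j<j' .
\]
A non-negative table $T$ is \emph{uncrossing} if $T(\sigma)T(\tau)\le T(\sigma^*)T(\tau^*)$ whenever $\sigma\le\tau$ and $\sigma^*,\tau^*$ arise from $\sigma,\tau$ by exchanging one of the three coordinates. If $X,Y,Z$ are reverse regular, then the table $X(i,j)Y(j,k)Z(k,i)$ is uncrossing. A limit of uncrossing tables is uncrossing.

\section{Proof of Theorem \ref{thm:frac}}\label{sec:frac}

We first prove a more general statement.

\begin{theorem}\label{thm:table}
Let $P,Q,R$ be consistent, positive and reverse regular. If $D(y)\ge0$ for every inner box $y$, then there is a non-negative uncrossing table with margins $P,Q,R$.
\end{theorem}

\begin{proof}
We begin with a table $T_0\ge0$ that has the correct margins $Q$ and $R$. For each $k$, divide $[0,z_k]$ from left to right into intervals of lengths $R(k,0),\dots,R(k,p)$. Divide it again, from right to left, into intervals of lengths $Q(0,k),\dots,Q(q,k)$. Let $T_0(i,j,k)$ be the length of the intersection of interval $i$ of the first kind with interval $j$ of the second kind. (This is the greedy solution of a transportation problem \cite{Hoffman}.) The remaining margin $P_0$ of $T_0$ has the same row and column sums as $P$, and
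\begin{equation}\label{eq:P0}
P_0({\le}a,{\le}b)=\sum_k\max\big\{0,\ R(k,{\le}a)+Q({\le}b,k)-z_k\big\}.
\end{equation}

Fix $a<p$ and $b<q$. Since $R$ is reverse regular, for $k<k'$ we have
\[
R(k,{\le}a)\,R(k',{>}a)\le R(k,{>}a)\,R(k',{\le}a).
\]
Thus $R(k,{\le}a)/z_k$ is non-decreasing in $k$, and likewise so is $Q({\le}b,k)/z_k$. The positive terms of \eqref{eq:P0} are therefore those with $k>c$, for some $c\in\{-1,\dots,r\}$. The difference $(P-P_0)({\le}a,{\le}b)$ equals $P({>}a,{>}b)$ if $c=-1$, equals $P({\le}a,{\le}b)$ if $c=r$, and equals $D(a,b,c)$ otherwise. In every case it is non-negative. Summation by parts now shows that every reverse regular $X$ satisfies
\begin{equation}\label{eq:parts}
\sum_{i,j}(P-P_0)(i,j)\log X(i,j)
=\sum_{a<p,\,b<q}(P-P_0)({\le}a,{\le}b)\,\log\frac{X(a,b)X(a+1,b+1)}{X(a+1,b)X(a,b+1)}\le0 .
\end{equation}

For positive matrices $X,Y,Z$, let $T(i,j,k)=X(i,j)Y(j,k)Z(k,i)$, and let
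\[
\Psi(X,Y,Z):=\sum T-\sum P\log X-\sum Q\log Y-\sum R\log Z,
\]
where products are entrywise and each sum is over all entries. If $X$ is reverse regular, then \eqref{eq:parts} gives
\begin{equation}\label{eq:lower}
\Psi(X,Y,Z)\ge\sum(T-T_0\log T)\ge\sum(T_0-T_0\log T_0),
\end{equation}
where $0\log0=0$. This lower bound does not depend on $X,Y,Z$.

Start with all entries of $X,Y,Z$ equal to $1$. An \emph{$X$-step} replaces $X(i,j)$ by $P(i,j)/M(i,j)$, where
\[
M(i,j):=\sum_kY(j,k)Z(k,i).
\]
We define $Y$-steps and $Z$-steps in the same way, and perform the three kinds of step in rotation.

We claim that $X,Y,Z$ remain reverse regular. By symmetry it suffices to consider an $X$-step. For $i<i'$ and $j<j'$, the Cauchy--Binet formula gives
\begin{align*}
&M(i,j)M(i',j')-M(i,j')M(i',j)\\
&\quad=\sum_{k<k'}\big(Y(j,k)Y(j',k')-Y(j,k')Y(j',k)\big)\big(Z(k,i)Z(k',i')-Z(k,i')Z(k',i)\big).
\end{align*}
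Both factors in each term are non-positive, so the sum is non-negative. Hence the entrywise reciprocal of $M$ is reverse regular. Its entrywise product with $P$ is then reverse regular too, which proves the claim.

Let $\tilde P(i,j)=X(i,j)M(i,j)$ be the margin of $T$ just before an $X$-step. The step decreases $\Psi$ by
\[
\sum\Big(\tilde P-P-P\log\frac{\tilde P}{P}\Big).
\]
Each summand is a non-negative strictly convex function of the corresponding entry of $\tilde P$, and vanishes where that entry equals the entry of $P$. The same holds for the other steps. By the claim and \eqref{eq:lower}, these decrements tend to $0$. So $\tilde P\to P$, and the factors by which an $X$-step multiplies the entries of $T$ tend to $1$. The same is true for $Y$-steps and $Z$-steps. Each margin is exactly correct once in every three steps, so the margins of $T$ converge to $P,Q,R$. The tables $T$ are bounded and uncrossing, and any limit point of them is the required table.
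\end{proof}

We apply this to the following margins. Let $u_i$, $v_j$, $w_k$, for $i\in[p]$, $j\in[q]$, $k\in[r]$, be three sequences of positive reals, each with sum $n$. Let $\hat\alpha_i$, $\hat\beta_j$, $\hat\rho_k$ be three non-increasing sequences in $[0,n)$ with
\[
\sum u_i\hat\alpha_i=\sum v_j\hat\beta_j=\sum w_k\hat\rho_k=m .
\]
We use the index $0$ to record unused pairs. For $i,j,k\ge1$, put
\begin{equation}\label{eq:margins}
\begin{aligned}
P(i,j)&=u_iv_j, & P(i,0)=R(0,i)&=u_i(n-\hat\alpha_i),\\
Q(j,k)&=v_jw_k, & Q(j,0)=P(0,j)&=v_j(n-\hat\beta_j),\\
R(k,i)&=w_ku_i, & R(k,0)=Q(0,k)&=w_k(n-\hat\rho_k),
\end{aligned}
\end{equation}
and put $P(0,0)=Q(0,0)=R(0,0)=0$. These matrices are consistent. Writing $U=\sum_{i\in[a]}u_i$, $V=\sum_{j\in[b]}v_j$ and $W=\sum_{k\in[c]}w_k$, direct substitution gives
\begin{equation}\label{eq:Dformula}
D(a,b,c)=m+UV+VW+WU-\sum_{i\in[a]}u_i\hat\alpha_i-\sum_{j\in[b]}v_j\hat\beta_j-\sum_{k\in[c]}w_k\hat\rho_k .
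\end{equation}

\begin{lemma}\label{lem:margins}
If \eqref{eq:Dformula} is non-negative at every inner box, then there is a non-negative uncrossing table with margins \eqref{eq:margins}. Moreover, the restriction to $[p]\times[q]\times[r]$ of any non-negative table with these margins satisfies \eqref{eq:outline}.
\end{lemma}

\begin{proof}
Replace the three zero entries by a small $\eta>0$. This preserves consistency and increases $D$ by $\eta$. The matrices are now positive, and we check that they are reverse regular. A $2\times2$ minor avoiding the index $0$ vanishes. A minor using exactly one of row $0$ and column $0$ is non-positive, because $\hat\alpha,\hat\beta,\hat\rho$ are non-increasing. A minor using both is negative when $\eta$ is small. Apply Theorem \ref{thm:table}, and take a limit point as $\eta\to0$.

For the second assertion, the inequalities in \eqref{eq:outline} are immediate. The table vanishes on every box with two zero coordinates. So for $i\ge1$,
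\[
\sum_{j,k\ge1}T(i,j,k)=\sum_{j\ge1}P(i,j)-R(0,i)=u_i\hat\alpha_i,
\]
and the other equations follow in the same way.
\end{proof}

Necessity in Theorem \ref{thm:frac} was shown in the introduction. For sufficiency, take $p=q=r=n=m+1$, let all $u_i,v_j,w_k$ equal $1$, and let $\hat\alpha,\hat\beta,\hat\rho$ be the first $n$ terms of $\alpha,\beta,\rho$. By \eqref{eq:adm}, the expression \eqref{eq:Dformula} is non-negative. Lemma \ref{lem:margins} gives non-negative reals satisfying \eqref{eq:outline}, and these form the required fractional array. \qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Only sufficiency needs proof. Suppose that, for some $\eps>0$, there is a sequence of admissible $\eps$-coarse triples with $m\to\infty$, none of which is the type of a partial latin square.

An $\eps$-coarse partition has at most $\sqrt m/\eps$ positive parts, each at most $\sqrt m/\eps$, and they take at most $\eps^{-2}$ values. Let $n=\lceil2\sqrt m/\eps\rceil$, and regard $\alpha,\beta,\rho$ as sequences of length $n$. Let $\hat\alpha_1>\dots>\hat\alpha_p=0$ be the distinct parts of $\alpha$, with multiplicities $u_1,\dots,u_p$. Define $\hat\beta_j,v_j$ and $\hat\rho_k,w_k$ similarly. The margins \eqref{eq:margins} are then integral, and $D$ is a non-negative integer at every inner box. By Lemmas \ref{lem:detach} and \ref{lem:margins}, we obtain a contradiction once we find a non-negative integral table with these margins.

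Pass to a subsequence along which $p,q,r$ are constant and all the parts and multiplicities, divided by $\sqrt m$, converge. The limiting multiplicities are positive. The limiting parts are strictly decreasing and smaller than $\lim n/\sqrt m$. Let $\bar P,\bar Q,\bar R,\bar D$ be the limits of $P/m,Q/m,R/m,D/m$. The three limiting matrices are positive except at $(0,0)$. By Lemma \ref{lem:margins}, they are the margins of a non-negative uncrossing table $\bar T$. Let $S$ be its support, and put
\[
\mathcal L:=\{\sigma\mid\text{no }\tau\in S\text{ has }\tau\le\sigma\},\qquad
\mathcal U:=\{\sigma\mid\text{no }\tau\in S\text{ has }\tau\ge\sigma\}.
\]
Then $\mathcal L$ is closed downwards and $\mathcal U$ is closed upwards.

\medskip\noindent
\textbf{Claim 1.} \emph{Every box outside $S$ lies in $\mathcal L\cup\mathcal U$.}

\smallskip
Suppose first that $(i,j,k),(i,j,k'')\in S$ and $k<k'<k''$. As $k'\ge1$, we have $\bar R(k',i)>0$, so $(i,j',k')\in S$ for some $j'$. If $j'\ge j$, apply the uncrossing inequality to $(i,j,k)\le(i,j',k')$. If $j'\le j$, apply it to $(i,j',k')\le(i,j,k'')$. In both cases, exchanging third coordinates shows that $(i,j,k')\in S$. By symmetry, $S$ meets every axis-parallel line in an interval.

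Now let $\sigma\le\tau$ both lie in $S$. By the uncrossing inequality, $S$ contains all the corners of the cuboid spanned by $\sigma$ and $\tau$. It therefore contains the whole cuboid. This proves Claim 1.

\medskip
Call an inner box $y$ \emph{tight} if $\bar D(y)=0$. By \eqref{eq:D}, this happens if and only if $y\in\mathcal L$ and $y+\one\in\mathcal U$.

\medskip\noindent
\textbf{Claim 2.} \emph{Two distinct comparable tight boxes differ in exactly one coordinate, and there is no chain of three tight boxes.}

\smallskip
Suppose that $(a,b,c)\le(a',b',c')$ are tight and differ in two coordinates, say $a<a'$ and $b<b'$. The box $(a+1,b+1,k)$ lies in $\mathcal U$ for $k>c$ and in $\mathcal L$ for $k\le c'$. Thus $\bar P(a+1,b+1)=0$, a contradiction.

It follows that a chain of three tight boxes would lie on one line, say with $a$ and $b$ fixed. By \eqref{eq:Dformula},
\[
D(a,b,c)-D(a,b,c-1)=w_c(U+V-\hat\rho_c).
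\]
The limits of $\hat\rho_c/\sqrt m$ are strictly decreasing in $c$. So along this line $\bar D$ strictly decreases, stays level for at most one step, and then strictly increases. It attains its minimum at most twice, which proves Claim 2.

\medskip
By Claim 2, every tight box is minimal or maximal among the tight boxes. We define a table $E$ as follows. For a minimal tight box $y$, put $E(y+\one)=D(y)$. For every other tight box $y$, put $E(y)=D(y)$. Put $E=0$ elsewhere.

We check that the box assigned to $y$ lies in $\Lo(y')\cup\Up(y')$ for no tight $y'\ne y$. If $y$ is minimal, this would require $y+\one\le y'$ or $y'\le y$. If $y$ is maximal, it would require $y\le y'$ or $y'+\one\le y$. Each possibility contradicts Claim 2 or the extremality of $y$. Thus $E$ is well defined, and
\begin{equation}\label{eq:E}
E(\Lo(y))+E(\Up(y))=D(y)\qquad\text{for every tight }y .
\end{equation}
The entries of $E$ are non-negative integers of size $o(m)$. Also, $E$ vanishes on every box with two zero coordinates. Indeed, \eqref{eq:Dformula} shows that $(0,0,c)$ is tight only for $c=r-1$, so such a tight box is minimal, and the other two axes are similar.

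A table $T$ is determined by the numbers $F(y)=T(\Lo(y))$. These may be chosen arbitrarily, and $T$ is integral if they all are. The table has margins $P,Q,R$ if and only if
\[
F(a,b,r)=P({\le}a,{\le}b),\qquad F(p,b,c)=Q({\le}b,{\le}c),\qquad F(a,q,c)=R({\le}c,{\le}a).
\]
By consistency, these equations agree where they overlap, and we use them to define $F$ on the boxes that are not inner. For an inner box $y$, put
\[
F(y)=\begin{cases}
E(\Lo(y)) & \text{if } y\in\mathcal L,\\
D(y)-E(\Up(y)) & \text{if } y+\one\in\mathcal U,\\
\lfloor m\,\bar T(\Lo(y))\rfloor & \text{otherwise.}
\end{cases}
\]
The first two cases overlap only when $y$ is tight, and then they agree by \eqref{eq:E}. We obtain an integral table $T$ with margins $P,Q,R$. In every case $F(y)/m\to\bar T(\Lo(y))$, so $T/m\to\bar T$. Hence $T>0$ on $S$ for large $m$. By Claim 1, it remains to show that $T=E$ on $\mathcal L\cup\mathcal U$.

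Let $y\in\mathcal L$. If $y$ is inner, then $T(\Lo(y))=E(\Lo(y))$ by definition. Otherwise, say $y=(p,b,c)$. Then $\bar Q(b,c)=0$, so $b=c=0$, and both $T(\Lo(y))$ and $E(\Lo(y))$ are $0$. Since $\mathcal L$ is closed downwards, induction gives $T=E$ on $\mathcal L$.

Let $\sigma\in\mathcal U$. If $\sigma=(0,j,k)$, then $\bar Q(j,k)=0$, so $\sigma=(0,0,0)$ and $S$ is empty, which is false. By symmetry, no coordinate of $\sigma$ is $0$, so $\sigma=y+\one$ for an inner box $y$. By \eqref{eq:D}, we have $T(\Up(y))=D(y)-F(y)=E(\Up(y))$. Since $\mathcal U$ is closed upwards, downward induction gives $T=E$ on $\mathcal U$.

Thus $T\ge0$ for large $m$, which is the desired contradiction. \qed

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

We prove the following list version.

\begin{theorem}\label{thm:list}
Under the hypotheses of Theorem \ref{thm:log}, there is a simple bipartite graph $G$ between rows and symbols, in which row $i$ has degree $\lambda_i$ and symbol $k$ has degree $\rho_k$, with the following property. If each edge at each row $i$ has a list of $\lambda_i+\kappa$ colors, then $G$ has a proper edge-coloring from these lists.
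\end{theorem}

Theorem \ref{thm:log} follows by giving the edges at row $i$ the list $[\lambda_i+\kappa]$, and placing symbol $k$ in cell $(i,j)$ when the edge $ik$ has color $j$.

\begin{proof}
Form a network with a node of supply $\lambda_i$ for each non-empty row $i$, a node of demand $\rho_k$ for each symbol $k$ with $\rho_k>0$, and a node for each such pair $(i,k)$. For each $j\le\lambda_i$ there is an arc with \emph{label} $j$ from row $i$ to $(i,k)$. There is also one unlabeled arc from $(i,k)$ to symbol $k$. All capacities are $1$.

The \emph{line} of row $i$ consists of the labeled arcs leaving it. The line of symbol $k$ consists of the labeled arcs entering the nodes $(i,k)$. We order each line by label, breaking ties arbitrarily. The total flow on a line is the same for all feasible flows.

By Theorem \ref{thm:frac} and Lemma \ref{lem:young}(i), there is a feasible flow $x_0$ in which the arcs with label $j$ carry a total of exactly $1$ in the line of row $i$ (for $j\le\lambda_i$), and at most $1$ in the line of each symbol. We shall round $x_0$ while nearly preserving the flow on each initial segment of each line.

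For a feasible flow $x$, let $\Gamma$ be the undirected multigraph formed by the arcs with non-integral flow, without isolated nodes. Let $\nu(x)$ be the dimension of its cycle space. Every node of $\Gamma$ has degree at least $2$, so $x$ is integral if and only if $\nu(x)=0$. Let $n_L$ be the number of arcs of $\Gamma$ in a line $L$. We claim that
\begin{equation}\label{eq:count}
\sum_L\max\{0,n_L-2\}\le4\nu(x).
\end{equation}

To see this, note first that $\sum_{v\in V(\Gamma)}(\deg v-2)\le2\nu(x)$. For the line of a row, $n_L$ is the degree of that row in $\Gamma$. A node $(i,k)$ of $\Gamma$ contributes $1+(\deg(i,k)-2)$ to the line of $k$ if its unlabeled arc lies in $\Gamma$, and $2+(\deg(i,k)-2)$ otherwise. For a given $k$, there are $\deg k$ nodes of the first kind. Each node of the second kind lies on a cycle formed by two parallel arcs. These cycles are edge-disjoint, so there are at most $\nu(x)$ nodes of the second kind altogether. The left side of \eqref{eq:count} is therefore at most $2\nu(x)+2\nu(x)$, as claimed.

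In each line $L$, cut the arcs of $\Gamma$, in order, into $\lceil n_L/9\rceil$ blocks of at most $9$ arcs. Consider the polytope of feasible flows that agree with $x$ outside $\Gamma$ and have the same sum as $x$ on each block. The total on each line is already fixed, so by \eqref{eq:count} the block conditions amount to at most
\[
\sum_{L:\,n_L\ge10}\frac{n_L-1}{9}\le\sum_{L:\,n_L\ge10}\frac{n_L-2}{8}\le\frac{\nu(x)}2
\]
linear equations. Let $x'$ be a vertex of this polytope. If $\nu(x')>\nu(x)/2$, then some non-zero circulation on the non-integral arcs of $x'$ has sum $0$ on every block. A small multiple of it could be added to or subtracted from $x'$, which is impossible at a vertex. Hence $\nu(x')\le\nu(x)/2$.

An initial segment of a line splits at most one block. One of the two pieces of that block has at most $4$ arcs, and the sum on the block is unchanged. So passing from $x$ to $x'$ changes the flow on the segment by at most $4$.

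The unlabeled arcs form a forest, and there are at most $m^2$ labeled arcs, so $\nu(x_0)\le m^2$. After at most $\lfloor2\log_2m\rfloor+1$ repetitions we reach an integral flow. It differs from $x_0$ on each initial segment of each line by at most
\[
h:=4\lfloor2\log_2m\rfloor+4\le\kappa/2 .
\]

Let $G$ consist of the pairs $ik$ used by this flow, each with the label of the arc that it uses. Then $G$ is simple and has the required degrees. Consider an edge $ik$ with label $j$. At least $j-1-h$ edges at row $i$ have label less than $j$, so at most $\lambda_i-j+1+h$ have label at least $j$. At most $j+h$ edges at symbol $k$ have label at most $j$. Order the edges at each row by decreasing label, and those at each symbol by increasing label. In the notation of Lemma \ref{lem:galvin},
\[
d(ik)\le(\lambda_i-j+h)+(j+h-1)<\lambda_i+\kappa,
\]
and that lemma completes the proof.
\end{proof}

\section{Corollaries and Open Problems}\label{sec:cor}

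The \emph{$N$-fold dilation} $N*\alpha$ of a partition $\alpha$ is obtained by replacing each cell of its diagram by an $N\times N$ square. Note that $(N*\alpha)'=N*\alpha'$.

\begin{corollary}\label{cor:dilate}
For partitions $\alpha,\beta,\rho$ of $m$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $(\alpha,\beta,\rho)$ is admissible.
\item[\textup{(ii)}] There is a partial latin square of type $(N*\alpha,N*\beta,N*\rho)$ for some $N\ge1$.
\item[\textup{(iii)}] There is such a partial latin square for all sufficiently large $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i), and let $x$ be given by Theorem \ref{thm:frac}. Then $x(\lceil i/N\rceil,\lceil j/N\rceil,\lceil k/N\rceil)/N$ is a fractional array of the dilated type, so that type is admissible. Its three partitions are $m^{-1/2}$-coarse, so Theorem \ref{thm:exact} gives (iii). Clearly (iii) implies (ii). If (ii) holds, then \eqref{eq:adm} for the dilated type at $(Na,Nb,Nc)$, divided by $N^2$, gives (i).
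\end{proof}

We now state the consequences for the two conjectures.

\begin{corollary}\label{cor:wide}
Let $\lambda$ be a wide partition of $m$, and let $\kappa=\lfloor16\log_2m\rfloor+8$.
\begin{enumerate}
\item[\textup{(i)}] There is a fractional array of type $(\lambda,\lambda',\lambda')$.
\item[\textup{(ii)}] If $\lambda$ is $\eps$-coarse and $m\ge m_0(\eps)$, then $\lambda$ is latin.
\item[\textup{(iii)}] $N*\lambda$ is latin for all sufficiently large $N$.
\item[\textup{(iv)}] Suppose that each cell in row $i$ of the diagram has a list of $\lambda_i+\kappa$ symbols, for every $i$. Then the diagram can be filled from these lists with no repeated symbol in any row or column.
\item[\textup{(v)}] All but at most $\kappa$ cells in each row of the diagram can be filled so that row $i$ uses only symbols from $[\lambda_i]$, with no repeated symbol in any row or column.
\end{enumerate}
\end{corollary}

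\begin{proof}
By Lemma \ref{lem:young}(iv), the triple $(\lambda,\lambda',\lambda')$ is admissible. Conjugation interchanges the multiplicities of the parts with the gaps between them, so it preserves $\eps$-coarseness. Thus (i)--(iii) follow from Theorems \ref{thm:frac} and \ref{thm:exact}, Corollary \ref{cor:dilate}, and Lemma \ref{lem:young}(ii).

For (iv), apply Theorem \ref{thm:list} with $\rho=\lambda'$. The graph $G$ has degrees $\lambda$ and $\lambda'$, so by the argument of Lemma \ref{lem:young}(i) its edges are exactly the cells of the diagram. For (v), use the lists $[\lambda_i+\kappa]$ in (iv), and erase the symbols in row $i$ that exceed $\lambda_i$.
\end{proof}

Part (ii) allows any fixed number of distinct row lengths. Part (v) shows that Conjecture \ref{conj:wide} holds asymptotically whenever the average row length is much larger than $\log m$.

\begin{corollary}
Let $\lambda,\rho$ be partitions of $m$ with $\rho[c]\le s_c(\lambda)$ for all $c$. Then there is a fractional array of type $(\lambda,\lambda',\rho)$, and the conclusion of Theorem \ref{thm:log} holds. For all sufficiently large $N$ there is a latin tableau of shape $N*\lambda$ and content $N*\rho$. If $\lambda$ and $\rho$ are $\eps$-coarse and $m\ge m_0(\eps)$, then there is a latin tableau of shape $\lambda$ and content $\rho$.
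\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:young}(i),(iii) with Theorems \ref{thm:frac}--\ref{thm:log} and Corollary \ref{cor:dilate}.
\end{proof}

By Theorem \ref{thm:frac}, any counterexample to Conjecture \ref{conj:wide} or \ref{conj:tab} must be a failure of integrality. A positive answer to the next question would settle both conjectures and Problem \ref{prob:main}.

\begin{question}
Is every admissible triple the type of a partial latin square? Can $\kappa$ in Theorem \ref{thm:log} at least be replaced by an absolute constant?
\end{question}

For symmetric arrays, admissibility is not enough. A symbol that occurs an odd number of times must appear on the main diagonal, as in \cite{BH}. So the type $((3,3,3),(3,3,3),(3,3,1,1,1))$ is admissible, but no symmetric array has this type.

\begin{question}
Find necessary and sufficient conditions for the existence of a symmetric partial latin square of type $(\alpha,\alpha,\rho)$.
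\end{question}

\end{document}
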